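# Winning Strategies in Locally Presentable Categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** A parity game denotes a system of nested initial algebras and final coalgebras. Santocanale proved that this denotation exists in every locally presentable category, and that in the category of sets it is the set of deterministic winning strategies. We extend the description by strategies to all locally presentable categories, and allow arbitrary accessible functors in place of products and coproducts. We define strategies with values in a category and prove that the denotation of a game is terminal among the coalgebras arising from winning strategies. The arrows from a presentable object into the denotation are then shown to be the small winning strategies, up to an explicit equivalence. In the finitary case these strategies are labeled trees whose branches satisfy the parity condition. As applications, we compute all $\mu$-functors on modules and prove that $\mu$-functors on groups preserve residual finiteness.

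**Keywords:** parity games, locally presentable categories, initial algebras, final coalgebras, winning strategies.

## 1. Introduction

An object defined by alternating induction and coinduction is specified by a stack of universal properties, each depending on the previous ones. To compute with it, one wants a description in which no fixed point occurs. For sets, Santocanale [15, §5] gave one. He translated each $\mu$-term, built from finite products, finite coproducts, initial algebras and final coalgebras, into a parity game. He then proved that the term denotes the set of deterministic winning strategies of the first player, called $\sigma$.

The same paper shows that $\mu$-terms have a denotation in every locally presentable category, and asks in its conclusions whether games help to understand them outside sets. The difficulty lies with coproducts. An element of a disjoint union selects one summand, which is a move for $\sigma$. An element of a direct sum of modules, or of a free product of groups, selects none.

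We answer the question for all locally presentable categories. We let $\sigma$ play arrows $A\to F(B_1,\dots,B_k)$, where $F$ is the functor attached to the current position, and let his opponent $\pi$ challenge a part of one of the $B_i$. Our main result, Theorem 4.3, is a bijection
$$\mathcal C\bigl(A,\,|G|(E)_p\bigr)\;\cong\;\{\text{small winning strategies on }A\text{ from }p\}/\!\sim .$$
Here $\mathcal C$ is locally $\lambda$-presentable, $A$ is $\lambda$-presentable, and $|G|(E)_p$ is the denotation at position $p$ of a game whose functors are $\lambda$-accessible. Two strategies are equivalent when they map into a common winning one. The right-hand side mentions no fixed point. The theorem of [15, §5] is recovered by taking sets, products and coproducts, and $A=1$.

Other special cases are known. For a single final coalgebra of a finitary functor, our strategies are essentially the complexes of Leinster [13] and of Karazeris, Matzaris and Velebil [11]. We borrow from them the idea of factoring an arrow repeatedly through finitely presentable objects. A single initial algebra is the terminal recursive coalgebra [7], and under suitable hypotheses a colimit of finitely presentable recursive coalgebras [17]. For arbitrary alternation in a complete lattice there are the fixpoint games of Baldan, König, Mika-Michalski and Padoan [5, 6]. In a lattice one only asks whether an arrow exists. In a category we must also construct it coherently and determine when two strategies give the same arrow.

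Nested fixed points have also been described as containers [1], and the strategies of [15] have recently been applied to fixed points of containers [14]. These works assume disjoint coproducts and local cartesian closure. We assume neither, but we need colimits, which they do not. Our ordinal approximants are a functorial form of signatures [16] and progress measures [10]. The assignment of a unique solution to a winning strategy is akin to the soundness of circular and non-wellfounded proofs [8, 12]. Here we also prove that every arrow is obtained, and we identify the resulting equivalence.

Section 2 fixes the notation and states the results we quote. Section 3 defines strategies and proves the universal property of the denotation. Section 4 proves the main theorem. Section 5 treats sets, lattices, modules and groups, and Section 6 discusses the hypotheses.

## 2. Notation and Preliminaries

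### 2.1 Notation

The composite of $f:A\to B$ and $g:B\to C$ is written $gf$, and $0$ is an initial object. If $A$ is a diagram on a poset $I$ and $N\subseteq I$, then $A[N]$ is the colimit of its restriction to $N$. A cocone $x$ from $A$ to $X$ induces an arrow $x[N]:A[N]\to X$.

In a graph of positions and moves, $M_p$ is the set of moves out of $p$, and $\partial\gamma$ is the endpoint of a move or finite path $\gamma$. A *tree from $p$* is a nonempty prefix-closed set of finite paths starting at $p$. Its root is the empty path.

### 2.2 The Initial Chain

Let $H$ be an endofunctor of a cocomplete category. Its initial chain consists of the objects
$$Y_\beta=\operatorname{colim}_{\delta<\beta}HY_\delta ,$$
with injections $\iota_{\delta\beta}:HY_\delta\to Y_\beta$. The connecting arrows $c_{\beta\beta'}:Y_\beta\to Y_{\beta'}$ are determined by $c_{\beta\beta'}\iota_{\delta\beta}=\iota_{\delta\beta'}$, and the colimit above is taken along the $Hc_{\delta\delta'}$. An initial algebra $\zeta:HZ\to Z$ receives a cocone $e_\beta:Y_\beta\to Z$, determined by
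$$e_\beta\,\iota_{\delta\beta}=\zeta\,H(e_\delta).\tag{1}$$
These data are natural in any parameters of $H$. The chain *converges* if $e_\theta$ is invertible for all sufficiently large $\theta$. It converges whenever $H$ is accessible [2].

### 2.3 Accessible Functors

Throughout, $\lambda$ is a regular cardinal. A functor is $\lambda$-accessible if it preserves $\lambda$-filtered colimits. We use the basic theory of locally presentable categories [4], and the following two results.

**Proposition 2.1** ([15, §3]). *If $\mathcal C,\mathcal D$ are locally presentable and $H:\mathcal C\times\mathcal D\to\mathcal C$ is accessible, then the parameterized initial algebra and final coalgebra of $H$ exist and are accessible functors $\mathcal D\to\mathcal C$.*

**Proposition 2.2** ([3]). *Let $\lambda>\omega$, and let $H$ be a $\lambda$-accessible endofunctor of a locally $\lambda$-presentable category. The $H$-coalgebras with $\lambda$-presentable carrier are $\lambda$-presentable in the category of coalgebras, and every coalgebra is a $\lambda$-filtered colimit of them.*

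Colimits of coalgebras are computed on carriers.

## 3. Strategies with Values in a Category

In this section $\mathcal C$ is any cocomplete category.

**Definition 3.1.** A *parity game $G$ over $\mathcal C$*, of height $n$, consists of:

- a finite graph with set of positions $P$;
- a height function $h:P\to\{1,\dots,n,\omega\}$, such that positions of height $\omega$ have no moves;
- a coloring $\kappa:\{1,\dots,n\}\to\{\mu,\nu\}$;
- a functor $F_p:\mathcal C^{M_p}\to\mathcal C$ for each $p$ of finite height.

We put $P_k=h^{-1}(k)$. An infinite path is *winning* if the largest height it visits infinitely often has color $\nu$. The game is *standard* if each $F_p$ is the product or the coproduct functor.

The standard games are those of [15], with products at the positions of $\pi$ and coproducts at those of $\sigma$.

Given parameters $E\in\mathcal C^{P_\omega}$, we speak of the game $G(E)$, and let $F_w$ be the constant $E_w$ for $w\in P_\omega$. Define $\Phi:\mathcal C^P\to\mathcal C^P$ by
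$$\Phi_p(V)=F_p\bigl((V_{\partial m})_{m\in M_p}\bigr).$$

The *denotation* $X=|G|(E)\in\mathcal C^P$ comes with an isomorphism $\xi:\Phi X\to X$, natural in $E$. Both are defined by induction on $n$. If $n=0$, then $X=E$ and $\xi=\mathrm{id}$. If $n>0$, the *predecessor game* $G'$ is obtained by erasing the moves out of $P_n$ and giving these positions height $\omega$. For $Y\in\mathcal C^{P_n}$ put
$$X'(Y)=|G'|(Y,E),\qquad H(Y)=\bigl(\Phi_pX'(Y)\bigr)_{p\in P_n}.$$
Let $\zeta:HZ\to Z$ be the initial algebra if $\kappa(n)=\mu$, and the inverse of the final coalgebra if $\kappa(n)=\nu$. Then $X=X'(Z)$. We take $\xi_p=\zeta_p$ for $p\in P_n$, and the other components of $\xi$ from $G'$. Note that $X'(Y)_p=Y_p$ for $p\in P_n$. We keep the notation $X,G',X',H,Z,\zeta$ throughout. For standard games this is the functor $|G|$ of [15, §4].

We call $G$ *convergent* if, for all parameters, all the fixed points in this definition exist and all the initial chains involved converge. By Section 2 and induction on the height, a game of accessible functors over a locally presentable category is convergent.

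**Definition 3.2.** A *strategy* $S$ in $G(E)$ consists of:

- pairwise disjoint small posets $I_p$ of *states*, for $p\in P$, each with a diagram $A:I_p\to\mathcal C$;
- for $i\in I_p$ and $m\in M_p$, a down-set $N_m(i)\subseteq I_{\partial m}$, monotone in $i$;
- arrows $a_i:A(i)\to F_p\bigl((A[N_m(i)])_m\bigr)$, natural in $i\in I_p$.

A *play* is a sequence $i_0m_0i_1m_1\dots$ with $i_{k+1}\in N_{m_k}(i_k)$. The strategy is *winning* if the path $m_0m_1\dots$ of every infinite play is winning.

Thus at state $i$ player $\sigma$ exhibits one diagram for each move, together with the arrow $a_i$. Player $\pi$ chooses a move and a vertex of its diagram. Naturality says that the answers of $\sigma$ are functorial in the choice of $\pi$.

**Definition 3.3.** A *solution* of $S$ is a family of cocones $(x_i:A(i)\to X_p)_{i\in I_p}$ such that
$$x_i=\xi_p\,F_p\bigl((x[N_m(i)])_m\bigr)\,a_i.\tag{2}$$
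The *realization* $\overline S$ is the $\Phi$-coalgebra with carrier $(A[I_p])_p$ whose structure $\bar a$ is induced by the $a_i$ and the inclusions $N_m(i)\subseteq I_{\partial m}$. A coalgebra is *winning* if it is isomorphic to the realization of a winning strategy.

Solutions of $S$ are exactly the coalgebra morphisms $\overline S\to(X,\xi^{-1})$. The next theorem replaces the nested universal properties of $X$ by a single one.

**Theorem 3.4.** *If $G$ is a convergent game over a cocomplete category, then $(|G|(E),\xi^{-1})$ is the terminal winning coalgebra.*

The proof occupies the rest of this section.

**Proposition 3.5.** *Every winning strategy has exactly one solution.*

*Proof.* We use induction on the height, for all parameters. If $n=0$, then (2) reads $x_i=a_i$.

Let $n>0$, and call *top* the states over $P_n$. A set $K$ of states is *closed* if it is a down-set containing $N_m(i)$ whenever it contains $i$. Strategies and solutions restrict to closed sets.

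Let $y$ be a family of cocones from the top states of a closed set $K$ to some $Y\in\mathcal C^{P_n}$. Replacing $a_i$ by $y_i$ at top states gives a winning strategy in $G'(Y,E)$. It has a unique solution $x^y$. By uniqueness and the naturality of $\xi$,
$$x^{gy}=X'(g)\,x^y\qquad\text{for all }g:Y\to Y'.\tag{3}$$
The solutions on $K$ in $G(E)$ are therefore the families $x^y$, with $Y=Z$, that satisfy (2) at top states.

*Suppose $\kappa(n)=\nu$.* Take all the states, and let $y$ be the colimit cocones into $Y=(A[I_p])_{p\in P_n}$. Define $\chi:Y\to HY$ by
$$\chi_p\,y_i=F_p\bigl((x^y[N_m(i)])_m\bigr)a_i .$$
Every family of cocones into $Z$ is $gy$ for a unique $g:Y\to Z$. By (3), the equations at top states say that $g=\zeta H(g)\chi$. By finality there is exactly one such $g$.

*Suppose $\kappa(n)=\mu$.* No play meets top states infinitely often. So we can define, by well-founded recursion, the *rank*
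$$\rho(i)=\sup\{\rho(i')+1\mid i'\text{ is top and is reached from }i\text{ by a play of positive length}\}.$$
The *level* $\ell(i)$ is $\rho(i)+1$ if $i$ is top, and $\rho(i)$ otherwise. Both functions are monotone on each $I_p$, since the $N_m$ are. Moreover,
$$i'\in N_m(i)\quad\text{implies}\quad\ell(i')\le\rho(i).\tag{4}$$
Hence each set $K_\beta=\{i\mid\ell(i)\le\beta\}$ is closed. We show by induction on $\beta$ that it has a unique solution. This suffices, since some $K_\beta$ contains all the states.

By uniqueness, the solutions on the $K_\delta$ with $\delta<\beta$ glue to the unique solution $x^-$ on $K^-=\bigcup_{\delta<\beta}K_\delta$. If $i\in K_\beta$ is top, then $N_m(i)\subseteq K^-$ by (4). So (2) forces the component at $i$ to be
$$y_i=\zeta_p\,F_p\bigl((x^-[N_m(i)])_m\bigr)a_i .$$
These arrows form cocones, since $a$ is natural. Thus $x^y$ is the only candidate on $K_\beta$. On the top states of $K^-$ we have $y=x^-$, so $x^y$ restricts to $x^-$ by uniqueness in $G'$. Therefore $x^y$ satisfies (2) at the top states of $K_\beta$. ∎

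It remains to realize $X$ by a winning strategy. For the induction to work, we construct one functorially in the parameters.

**Proposition 3.6.** *Let $G$ be convergent and let $E:D\to\mathcal C^{P_\omega}$ be a small diagram. There exist a poset $\Sigma$ with greatest element $\top$, a functor $U:\Sigma\times D\to\mathcal C^P$ and, for each $p$ of finite height, down-sets $N_p(\alpha)\subseteq\Sigma$ monotone in $\alpha$ and arrows*
$$u_p:U(\alpha,d)_p\to\Phi_p\bigl(U(-,d)[N_p(\alpha)]\bigr)$$
*natural in $(\alpha,d)$, with the following properties.*

1. *$U(\top,-)=|G|\circ E$. For $w\in P_\omega$, the component $U_w$ is the functor $(\alpha,d)\mapsto E(d)_w$.*
2. *The arrows $t_\alpha:U(\alpha,d)\to U(\top,d)$ satisfy $(t_\alpha)_p=\xi_p\,\Phi_p(t[N_p(\alpha)])\,u_p$.*
3. *An infinite path through $p_0,p_1,\dots$ is winning whenever there are $\alpha_k\in\Sigma$ with $\alpha_{k+1}\in N_{p_k}(\alpha_k)$ for all $k$.*

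*Proof.* We use induction on the height. For $n=0$ take $\Sigma=\{\top\}$. All the constructions below are natural in $d$, which we mostly omit.

*Suppose $\kappa(n)=\nu$.* Apply the induction hypothesis to $G'$ and the diagram $d\mapsto(Z(d),E(d))$, and keep the resulting data. For $p\in P_n$ put $N_p(\alpha)=\Sigma$. Since $U(\alpha)_p=Z_p$ and $U[\Sigma]=X$, we may put $u_p=\zeta_p^{-1}$. Properties 1 and 2 are immediate. A path as in property 3 either visits $P_n$ infinitely often or has a tail to which property 3 for $G'$ applies. In both cases it is winning.

*Suppose $\kappa(n)=\mu$.* Choose $\theta$ such that $e_\theta:Y_\theta\to Z$ is invertible for every $d$, and identify $Y_\theta$ with $Z$ along it. Apply the induction hypothesis to $G'$ and the diagram
$$[0,\theta]\times D\to\mathcal C^{P_n}\times\mathcal C^{P_\omega},\qquad(\beta,d)\mapsto(Y_\beta(d),E(d)).$$
This gives $\Sigma',U,N',u'$ and $t'$. Put $\Sigma=\Sigma'\times[0,\theta]$ and keep $U$. Property 1 holds, and $t_{(\alpha,\beta)}=X'(e_\beta)\,t'_\alpha$.

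For $h(p)<n$ put $N_p(\alpha,\beta)=N'_p(\alpha)\times[0,\beta]$. The colimit of $U$ over this set is $U(-,\beta)[N'_p(\alpha)]$, so we may put $u_p=u'_p$. Property 2 follows from the same property for $G'$ and the naturality of $\xi$.

For $p\in P_n$ put $N_p(\alpha,\beta)=\Sigma'\times[0,\beta)$. The colimit of $U$ over this set is $\operatorname{colim}_{\delta<\beta}X'(Y_\delta)$. Let $u_p$ be the comparison arrow
$$(Y_\beta)_p=\operatorname{colim}_{\delta<\beta}\Phi_pX'(Y_\delta)\longrightarrow\Phi_p\bigl(\operatorname{colim}_{\delta<\beta}X'(Y_\delta)\bigr).$$
After composition with the injections $\iota_{\delta\beta}$, property 2 is equation (1).

Along a sequence as in property 3, the coordinate $\beta$ never increases, and it decreases at each move out of $P_n$. So a tail of the path avoids $P_n$, and this tail is winning by the induction hypothesis. ∎

*Proof of Theorem 3.4.* Apply Proposition 3.6 to the single parameter $E$. Take $I_p=\Sigma$, $A=U_p$, $N_m=N_p$ for $m\in M_p$, and $a=u_p$, with identity arrows over $P_\omega$. This is a winning strategy by property 3, and $t$ is its solution by property 2. The corresponding coalgebra morphism $t[\Sigma]:U[\Sigma]\to X$ is invertible by property 1. So $X$ is a winning coalgebra, and it is terminal by Proposition 3.5. ∎

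## 4. Parity Functors in Locally Presentable Categories

Now let $\mathcal C$ be locally $\lambda$-presentable and let every $F_p$ be $\lambda$-accessible. The second assumption holds for all standard games, since finite limits commute with $\lambda$-filtered colimits [4, 1.59].

A strategy *on $A$ from $p$* is a strategy with a distinguished state $i\in I_p$ such that $A(i)=A$. If it is winning, its *value* $\operatorname{val}(S):A\to X_p$ is the component $x_i$ of its solution.

**Definition 4.1.** A *tree strategy* from $p$ is a tree $T$ from $p$, with objects $A_\gamma$ and arrows
$$a_\gamma:A_\gamma\to F_{\partial\gamma}\bigl((A_{\gamma m})_m\bigr)\qquad(\gamma\in T),$$
where by convention $A_\gamma=0$ for $\gamma\notin T$. A *morphism* $S\to S'$ requires $T\subseteq T'$ and consists of arrows $u_\gamma:A_\gamma\to A'_\gamma$ with $a'_\gamma u_\gamma=F_{\partial\gamma}((u_{\gamma m})_m)\,a_\gamma$ for $\gamma\in T$.

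A tree strategy is a strategy whose states are the nodes of $T$, discretely ordered, with $N_m(\gamma)=\{\gamma m\}\cap T$ and with the root distinguished. It is winning exactly when every infinite branch of $T$ is. We write $S/\gamma$ for the tree strategy consisting of $\gamma$ and its descendants. For winning $S$, the solution has components $x_\gamma=\operatorname{val}(S/\gamma)$.

If $u:S\to S'$ is a morphism and $x'$ solves $S'$, then $(x'_\gamma u_\gamma)$ solves $S$. So for winning tree strategies,
$$\operatorname{val}(S)=\operatorname{val}(S')\,u_{\mathrm{root}}.\tag{5}$$

**Definition 4.2.** We define *small* strategies, and a relation $\sim$ on the small winning strategies on $A$ from $p$.

- If $\lambda=\omega$, a small strategy is a tree strategy whose objects are finitely presentable. We put $S\sim S'$ if there are morphisms $S\to R\leftarrow S'$ that are identities at the root, with $R$ small and winning.
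- If $\lambda>\omega$, a small strategy is a strategy with fewer than $\lambda$ states whose objects are $\lambda$-presentable. We put $S\sim S'$ if there are coalgebra morphisms $\overline S\to\overline R\leftarrow\overline{S'}$ inducing the same arrow $A\to\overline R_p$, with $R$ small and winning.

We can now state our main result.

**Theorem 4.3.** *Let $G$ be a parity game of $\lambda$-accessible functors over a locally $\lambda$-presentable category $\mathcal C$. Let $E\in\mathcal C^{P_\omega}$ be arbitrary, let $p$ be a position, and let $A$ be $\lambda$-presentable.*

1. *Every arrow $A\to|G|(E)_p$ is the value of a small winning strategy on $A$ from $p$.*
2. *Two such strategies $S,S'$ have the same value if and only if $S\sim S'$.*

In particular $\sim$ is an equivalence relation, and we obtain the bijection of the introduction. It is natural in $E$, where an arrow $E\to E'$ acts on strategies by composition at the states over $P_\omega$; this follows as in (3). Since the $\lambda$-presentable objects are dense in $\mathcal C$, their arrows into $|G|(E)_p$ determine that object.

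The "if" part of statement 2 follows from (5) when $\lambda=\omega$, and from Theorem 3.4 when $\lambda>\omega$. We prove the rest separately in the two cases.

### 4.1 The Finitary Case

Let $\lambda=\omega$. Statement 1 is the case $r=0$ of the following proposition. Statement 2 is the case $r=2$ with $g^1=g^2=\mathrm{id}$.

**Proposition 4.4.** *Let $f:B\to X_p$, with $B$ finitely presentable. For $k=1,\dots,r$ let $S^k$ be a small winning strategy on $A^k$ from $p$, and let $g^k:A^k\to B$ satisfy $fg^k=\operatorname{val}(S^k)$. Then there are a small winning strategy $R$ on $B$ with value $f$, and morphisms $S^k\to R$ with root components $g^k$.*

*Proof.* We use induction on the height. If $n=0$, let $R$ consist of a root with arrow $f$. Suppose $n>0$.

An *exit* of a tree strategy $S$ is a node that ends in $P_n$ and has no proper prefix ending in $P_n$. Given arrows $y_\gamma:A_\gamma\to Y_{\partial\gamma}$ at the exits, we obtain a tree strategy $S^y$ in $G'(Y,E)$ by cutting the tree at the exits and placing $y_\gamma$ there. It is winning if $S$ is.

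A *valuation in $Y\in\mathcal C^{P_n}$* is defined on a class of small winning strategies closed under $S\mapsto S/\gamma$. To each $S$ in the class, on $A$ from $q$, it assigns an arrow $v(S):A\to X'(Y)_q$. We require $v(S)$ to be the value of $S^y$ for $y_\gamma=v(S/\gamma)$. This requirement is empty when $q\in P_n$. For example, $\operatorname{val}$ is a valuation in $Z$. If a move $m$ is not a node of $S$, we read $v(S/m)$ as the arrow out of $0$.

A *$v$-problem at $q$* is an arrow $f:B\to X'(Y)_q$, with $B$ finitely presentable, together with finitely many pairs $(S^k,g^k)$ such that $fg^k=v(S^k)$. We write $a^k$ for the root arrow of $S^k$. We use two ways of reducing a problem to further problems.

**Step A, for $q\notin P_n$.** Apply the induction hypothesis in $G'(Y,E)$ to $f$ and the cut strategies. We get a small winning strategy $R^0$ in $G'(Y,E)$ with value $f$, and morphisms $u^k$ from the cut strategies into it, with root components $g^k$. Consider a node $\gamma$ of $R^0$ ending in $P_n$. Its arrow $b_\gamma:B_\gamma\to Y_{\partial\gamma}$ satisfies $b_\gamma u^k_\gamma=v(S^k/\gamma)$ for those $k$ such that $\gamma$ is a node of $S^k$. This is a $v$-problem at $\partial\gamma$.

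**Step B, for $q\in P_n$.** Suppose we are given $b:B\to\Phi_qX'(Y)$ such that, for all $k$,
$$b\,g^k=F_q\bigl((v(S^k/m))_m\bigr)\,a^k.\tag{6}$$
Write $(X'(Y)_{\partial m})_m$ as a filtered colimit of tuples of finitely presentable objects. The functor $F_q$ preserves this colimit. So at some stage $(f_m:B_m\to X'(Y)_{\partial m})_m$ we have factorizations
$$b=F_q((f_m)_m)\,b',\qquad v(S^k/m)=f_m\,g^k_m .$$
The finitely many $A^k$ are finitely presentable. By (6), after passing to a later stage we also have
$$b'g^k=F_q((g^k_m)_m)\,a^k .$$
We have obtained a root arrow $b'$, the morphism equations at the root, and for each move $m$ a $v$-problem $f_m$ at $\partial m$. Its pairs are the $(S^k/m,g^k_m)$ for which $m$ is a node of $S^k$.

*Suppose $\kappa(n)=\nu$.* Take $Y=Z$ and $v=\operatorname{val}$. For a problem $f$ at $q\in P_n$, the arrow $b=\zeta_q^{-1}f$ satisfies (6), by (2). Starting from the given problem, apply Step A or Step B to every problem that arises. Graft each resulting piece at the node where its problem arose. The union of the pieces is a small strategy $R$, with morphisms $S^k\to R$.

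An infinite branch of $R$ either visits $P_n$ infinitely often or has a tail in a single piece $R^0$. Hence $R$ is winning. The arrows $f$ of the problems and the solutions of the pieces $R^0$ together satisfy (2). They form the solution of $R$, so $R$ has the required value.

*Suppose $\kappa(n)=\mu$.* Let $\rho(S)$ and $\ell(S)$ be the rank and level of the root of $S$, as in Proposition 3.5. By recursion on $\beta$ we define a valuation $v_\beta$ in $Y_\beta$ on the strategies with $\ell(S)\le\beta$. If $S$ starts at $q\in P_n$ and has root arrow $a$, put $\delta=\rho(S)<\beta$ and
$$v_\beta(S)=(\iota_{\delta\beta})_q\,F_q\bigl((v_\delta(S/m))_m\bigr)\,a.\tag{7}$$
This is defined by (4). For the other strategies, $v_\beta(S)$ is determined by the requirement on valuations. For $\beta\le\beta'$ we have
$$X'(c_{\beta\beta'})\,v_\beta(S)=v_{\beta'}(S),\qquad X'(e_\beta)\,v_\beta(S)=\operatorname{val}(S).\tag{8}$$
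Indeed, at positions of $P_n$ the first identity follows from $c_{\beta\beta'}\iota_{\delta\beta}=\iota_{\delta\beta'}$, and the second from (1), (2) and induction on $\beta$. At the other positions both then follow from (3). By the first identity, (7) holds for every $\delta$ with $\rho(S)\le\delta<\beta$.

We claim that every $v_\beta$-problem $f$ at $q$ has an *answer*: a small winning strategy on $B$ with value $X'(e_\beta)_q\,f$, receiving morphisms from the $S^k$ with root components $g^k$. We use induction on $\beta$.

First let $q\in P_n$. If $\beta=0$, there are no $S^k$ and $f$ has codomain $0$. A single root with arrow $B\to0\to F_q(0,\dots,0)$ is an answer.

If $\beta>0$, then $(Y_\beta)_q$ is the filtered colimit of the $\Phi_qX'(Y_\delta)$ for $\delta<\beta$. Thus $f=(\iota_{\delta\beta})_q\,b$ for some $\delta<\beta$, which we may take to be at least every $\rho(S^k)$. By (7), the two sides of (6) for $v=v_\delta$ agree after composition with $\iota_{\delta\beta}$. Since the $A^k$ are finitely presentable, we can increase $\delta$, keeping it below $\beta$, so that (6) holds. Step B now gives $v_\delta$-problems, which have answers by induction. Grafting these under the root arrow $b'$ gives a winning strategy. By (1), its value is
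$$\zeta_q\,H(e_\delta)_q\,b=(e_\beta\iota_{\delta\beta})_q\,b=(e_\beta)_q\,f,$$
so it is an answer.

Next let $q\notin P_n$. Step A gives $R^0$ and $v_\beta$-problems at positions of $P_n$, which we have just answered. Graft the answers onto $R^0$. An infinite branch lies in $R^0$ or has a tail in one answer, so the result is winning. Its solution consists of the solutions of the answers and of the solution of $R^0$ composed with $X'(e_\beta)$. This proves the claim.

Finally, choose $\beta$ at least every $\ell(S^k)$ and such that $e_\beta$ is invertible. By (8), the arrow $X'(e_\beta)_p^{-1}f$ and the given pairs form a $v_\beta$-problem. Its answer is the required $R$. ∎

### 4.2 The Infinitary Case

Let $\lambda>\omega$. Tree strategies no longer suffice. In sets, a winning tree strategy for $\mathbb N=\mu y.(1+y)$ has a finite tree, so its value cannot be the identity of $\mathbb N$. Instead we approximate the strategy of Proposition 3.6 by small ones.

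**Lemma 4.5.** *Let $\mathcal D$ be locally $\lambda$-presentable, let $\Sigma$ be a poset, and let $B$ be $\lambda$-presentable in $\mathcal D^\Sigma$. Then each $B(\alpha)$ is $\lambda$-presentable. Moreover, there is $I\subseteq\Sigma$ with $|I|<\lambda$ such that $B[N\cap I]\to B[N]$ is invertible for every down-set $N$.*

*Proof.* Evaluation at $\alpha$ has a right adjoint. It sends an object $C$ to the diagram equal to $C$ on the elements $\le\alpha$ and terminal elsewhere. This right adjoint preserves $\lambda$-filtered colimits, which gives the first assertion.

Let $B_I$ be the left Kan extension of $B|_I$ to $\Sigma$. It agrees with $B$ on $I$. Hence $B$ is the $\lambda$-directed colimit of the $B_I$ with $|I|<\lambda$, and so it is a retract of one of them. For this $I$, the counit $B_I\to B$ is a retract of the invertible counit $(B_I)_I\to B_I$, and is therefore invertible. If $N$ is a down-set, then $B_I|_N$ is the left Kan extension of $B|_{N\cap I}$. These two diagrams thus have the same colimit. ∎

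**Proposition 4.6.** *The coalgebra $(X,\xi^{-1})$ is a $\lambda$-filtered colimit of realizations of small winning strategies.*

*Proof.* Take $\Sigma,N,U$ from Proposition 3.6 for the single parameter $E$, and put $N_w(\alpha)=\emptyset$ for $w\in P_\omega$. On the locally $\lambda$-presentable category $(\mathcal C^P)^\Sigma$ define
$$\Psi(B)(\alpha)_p=\Phi_p\bigl(B[N_p(\alpha)]\bigr).$$
This endofunctor is $\lambda$-accessible. A $\Psi$-coalgebra is a strategy with a copy of $\Sigma$ as its states at each position, and it is winning by property 3. Realization is a functor from $\Psi$-coalgebras to $\Phi$-coalgebras. It preserves colimits, since on carriers it is $B\mapsto B[\Sigma]$, and it sends $U$ to $X$.

By Proposition 2.2, $U$ is a $\lambda$-filtered colimit of $\Psi$-coalgebras $B$ with $\lambda$-presentable carriers. So $X$ is the colimit of their realizations. For each such $B$, take $I$ from Lemma 4.5. Keep only the states in $I$ and replace $N_p(\alpha)$ by $N_p(\alpha)\cap I$. The relevant colimits are unchanged, so this gives a small winning strategy with an isomorphic realization. ∎

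*End of the proof of Theorem 4.3.* Write $X=\operatorname{colim}_d\overline{R_d}$ as in Proposition 4.6. Each injection $x^d$ is a coalgebra morphism, and hence is the solution of $R_d$.

An arrow $f:A\to X_p$ factors as $x^d_p\,s$ for some $d$. Add to $R_d$ a distinguished state $i$ over $p$, incomparable with the others. Put $A(i)=A$, let $N_m(i)$ consist of all the old states over $\partial m$, and put $a_i=\bar a_p\,s$. This strategy is small and winning. Its value is $\xi_p\Phi_p(x^d)\bar a_p s=x^d_p\,s=f$.

Now let $S,S'$ have the same value. The carriers of $\overline S$ and $\overline{S'}$ are $\lambda$-small colimits of $\lambda$-presentable objects, and so are $\lambda$-presentable. By Proposition 2.2, the two solutions factor through a common $\overline{R_d}$ by coalgebra morphisms. The two induced arrows $A\to(\overline{R_d})_p$ become equal in $X_p$. Since $A$ is $\lambda$-presentable, they become equal in some $\overline{R_{d'}}$. Thus $S\sim S'$. ∎

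## 5. Parity Functors in Concrete Categories

We first recover the two known descriptions of alternating fixed points, and then give two new ones.

**Example 5.1 (Sets).** Let $G$ be standard. A deterministic winning strategy in the sense of [15] gives a winning tree strategy whose objects are singletons. So it has a value in $X_p$.

Conversely, $\xi^{-1}$ unfolds an element $f\in X_p$ into a deterministic strategy $D(f)$, with an element $f_\gamma\in X_{\partial\gamma}$ at each node. These elements satisfy (2). By Theorem 4.3, $f$ is the value of a winning tree strategy, with tree $T$ and solution $x$. By induction on its length, each node $\gamma$ of $D(f)$ lies in $T$, and $f_\gamma$ lies in the image of $x_\gamma$. Hence $D(f)$ is winning and has value $f$. By (2), any deterministic winning strategy with value $f$ equals $D(f)$. This is the main theorem of [15].

**Example 5.2 (Lattices).** In a complete lattice naturality is automatic and colimits are joins, so the order on states can be dropped. From $(a,p)$, player $\sigma$ chooses sets $L_m$ with $a\le F_p((\bigvee L_m)_m)$, and $\pi$ moves to $(b,\partial m)$ for some $m$ and $b\in L_m$. Our results say that $a\le X_p$ exactly when $\sigma$ wins. This is a form of the fixpoint game of [6].

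Next let $G$ be a standard game over the modules on a ring $k$. Let $L_p$ be the set of paths from $p$ to $P_\omega$. Call a family $e\in\prod_{\gamma\in L_p}E_{\partial\gamma}$ *admissible* if its support $\{\gamma\mid e_\gamma\ne0\}$ is contained in a tree all of whose infinite branches are winning.

**Proposition 5.3.** *The module $|G|(E)_p$ is isomorphic to the module of admissible families.*

*Proof.* For $f\in X_p$ define $f_\gamma\in X_{\partial\gamma}$, for every path $\gamma$ from $p$, by $f_{\mathrm{root}}=f$ and $\xi^{-1}(f_\gamma)=(f_{\gamma m})_m$. The map $c(f)=(f_\gamma)_{\gamma\in L_p}$ is linear.

Let $e$ be supported in a tree $T$ whose infinite branches are winning. Define a tree strategy $S(T,e)$ by $A_\gamma=k$ for $\gamma\in T$. If $\gamma\in L_p$, put $a_\gamma(1)=e_\gamma$. Otherwise let $a_\gamma(1)$ have coordinate $1$ at every $m$ with $\gamma m\in T$. By (2), the value $f$ of $S(T,e)$ satisfies $c(f)=e$.

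Conversely, by Theorem 4.3 any $f$ is the value of a winning tree strategy on $k$, with some tree $T$ and solution $x$. By induction, $f_\gamma$ lies in the image of $x_\gamma$ for $\gamma\in T$, and vanishes for $\gamma\notin T$. So $c(f)$ is admissible. If $c(f)=0$, then both $(f_\gamma)$ and the zero family solve $S(T,0)$. Hence $f=0$ by Proposition 3.5. ∎

For instance, $\mu x.\nu y.(E\oplus x\oplus y)$ is a module of families indexed by $\{x,y\}^*$. A family belongs to it exactly when every infinite word with infinitely many letters $x$ has a prefix on all of whose extensions the family vanishes.

Finally let $G$ be a standard game over groups. Let $W^0$ be the tuple of trivial groups, and put $W^{j+1}=\Phi W^j$. Define the *truncations* $\tau^j:X\to W^j$ by letting $\tau^0$ be trivial and $\tau^{j+1}=\Phi(\tau^j)\xi^{-1}$.

**Proposition 5.4.** *The truncations are jointly injective. In particular, if the groups $E_w$ are residually finite, then so is $|G|(E)_p$.*

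*Proof.* Each $\tau^j$ factors through $\tau^{j+1}$, so the kernels decrease. Let $K$ be their intersection, and let $r:X\to Q=X/K$ be the quotient. A nontrivial tuple or reduced word in $\Phi_qQ$ has finitely many nontrivial entries, and for large $j$ they all remain nontrivial in $W^j$. Hence the maps $\Phi Q\to\Phi W^j$ are jointly injective. It follows that $\Phi(r)\xi^{-1}$ kills $K$, so that $\Phi(r)\xi^{-1}=\chi r$ for some $\chi:Q\to\Phi Q$.

Let $f\in K_p$. By Theorem 4.3, it is the value of a winning tree strategy $S$ on $\mathbb Z$, with solution $x$. Let $u_\gamma:A_\gamma\to B_\gamma$ be the surjection onto the image of $rx_\gamma$. By (2), $\chi rx_\gamma$ is $F_{\partial\gamma}((u_{\gamma m})_m)a_\gamma$ followed by the map $F_{\partial\gamma}((B_{\gamma m})_m)\to\Phi_{\partial\gamma}Q$. This last map is injective, since direct and free products preserve injections. So $F_{\partial\gamma}((u_{\gamma m})_m)a_\gamma$ factors through $u_\gamma$.

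Thus $u$ is a morphism from $S$ to a tree strategy on the same tree, which is therefore winning. Its root object is trivial because $f\in K_p$. By (5), $f=1$.

Each $W^j_p$ is built from the $E_w$ by finitely many direct and free products. Direct products preserve residual finiteness, and so do free products by a theorem of Gruenberg [9]. The last assertion follows. ∎

## 6. Conclusions

Winning strategies describe parity functors in every locally presentable category, which is the whole class for which [15] established their existence. The description applies to all accessible functors and to any depth of alternation.

Neither hypothesis of Theorem 3.4 can simply be omitted.

- *Convergence.* On the ordinals with a greatest element $\infty$ adjoined, the successor functor has initial algebra $\infty$. By well-founded induction, a winning strategy carries only ordinals. So $\infty$ is not a winning coalgebra.
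- *Cocompleteness.* In the effective topos, the global elements of $\nu y.(y+y)$ are the computable binary sequences. A noncomputable sequence gives a winning tree strategy with no solution.

Two other questions of [15] are not settled here: the intuitionistic version of the description, and the game-theoretic characterization of isomorphisms valid in all $\mu$-bicomplete categories. Toward the second, Theorem 3.4 shows that in a locally presentable category the denotation depends on the finite heights and their colors only through the set of winning infinite paths.
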